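\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title{Rectifiability of Optimal Transportation Plans by Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note gives a short proof of the theorem of McCann, Pass and Warren that optimal plans for a non-degenerate $C^2$ cost lie on a Lipschitz submanifold of half the dimension. Once a quadratic in $x$ is subtracted from the cost, two tangent plane inequalities show that, on the support, $x$ is locally a $1$-Lipschitz function of the $x$-gradient of the cost. The same two inequalities, applied to a potential, yield a single global submanifold without any gluing.
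\end{abstract}

\section{Introduction}

Let $M^+$ and $M^-$ be smooth manifolds of dimension $n$, carrying Borel probability measures $\mu^+$ and $\mu^-$, and let $c:M^+\times M^-\to\R$ be a cost function. A \emph{plan} is a measure $\gamma$ on $M^+\times M^-$ which projects to $\mu^+$ on the first factor and to $\mu^-$ on the second. The Kantorovich problem asks for a plan with the least total cost
\[
\int_{M^+\times M^-}c(x,y)\,d\gamma(x,y).
\]
We are concerned with the shape of the support $\spt\gamma$ of such a plan, under the following condition on the cost.

\begin{definition}
A cost $c\in C^2(M^+\times M^-)$ is \emph{non-degenerate} at $(x_0,y_0)$ if the matrix $D^2_{xy}c=(\partial^2c/\partial x_i\partial y_j)$ is invertible there.
\end{definition}

Following Rockafellar \cite{rock}, we call $L\subseteq M^+\times M^-$ an \emph{$n$-dimensional Lipschitz submanifold} if near each of its points there are $C^1$ coordinates $(x,p)\in\R^n\times\R^n$ in which $L$ is the graph $x=F(p)$ of a Lipschitz map. The submanifolds we construct are Lipschitz graphs in smooth coordinates as well; see Remark \ref{smooth}.

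The result to be proved is due to McCann, Pass and Warren \cite{mpw}:

\begin{theorem}\label{main}
Let $c\in C^2(M^+\times M^-)$, let $\mu^\pm$ have compact support, and let $\gamma$ solve the Kantorovich problem.
\begin{enumerate}
\item[(a)] If $c$ is non-degenerate at $(x_0,y_0)\in\spt\gamma$, then this point has a neighbourhood $N$ for which $N\cap\spt\gamma$ lies in an $n$-dimensional Lipschitz submanifold.
\item[(b)] If $c$ is non-degenerate everywhere, then all of $\spt\gamma$ lies in an $n$-dimensional Lipschitz submanifold.
\end{enumerate}
\end{theorem}

For the bilinear cost $-x\cdot y$, the theorem comes from Minty's parametrization of monotone sets by $x+y$ \cite{minty}; see also Alberti and Ambrosio \cite{aa}. The proof in \cite{mpw} treats a general cost as a perturbation of this one. It normalizes the mixed Hessian at $(x_0,y_0)$, bounds the error by means of a double integral, rotates the coordinates, absorbs the error into the resulting quadratic inequality, and finishes with Kirszbraun's theorem. The later accounts known to us take the same route \cite{gum}\cite{glimpse}\cite{gmont}. The method has also been adapted to several marginals by Pass \cite{pass} and to entropic transportation by Carlier, Pegon and Tamanini \cite{cpt}.

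Our observation is that no comparison with the bilinear cost is needed. Adding a function of $x$ to the cost is harmless, so we can make $-c$ uniformly convex in $x$. Its gradient in $x$ then satisfies Minty's inequality exactly, and there is no error to estimate. Non-degeneracy is used only at the end, to say that this gradient can replace $y$ as a coordinate.

The argument in \cite{mpw} is local, and (b) is stated there as an immediate consequence of (a). So it is, if (b) is read locally. If one asks for a single embedded submanifold, more must be said, because Lipschitz extensions chosen in overlapping neighbourhoods need not agree. We prove (b) in this stronger sense, by defining the submanifold without reference to coordinates.

The ingredients are classical. The use of $-D_xc$ as a coordinate is familiar from the work of Ma, Trudinger and Wang \cite{mtw}. The semiconvexity of potentials and the first order condition they satisfy on $\spt\gamma$ appear in Gangbo and McCann \cite{gm}; potentials also enter the recent multi-marginal dimension estimates of Brizzi and Friesecke \cite{bf}. The map $F$ in our proof of (a) is given by McShane's formula \cite{mcs}, and the one in (b) is Moreau's proximal map \cite{mor}. The second half of the proof of (b) reproves the known fact that the subdifferential of a semiconvex function is a Lipschitz manifold; see Rockafellar \cite{rock} and, on compact manifolds, Arnaud \cite{arn}. We claim only the way these ideas are combined to prove Theorem \ref{main}, which we have not seen elsewhere.

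Section 2 contains the proof. Section 3 compares it with the earlier one and gives two examples.

\section{Lipschitz Rectifiability via Convexity}

As in \cite{mpw}, we work with $b=-c$. We take two standard facts from the general theory. Both hold for every continuous cost when the marginals are compactly supported, and neither involves derivatives or dimension. Part (a) needs only the first, which is that the support of an optimal plan is $b$-monotone \cite{gm}:

\begin{definition}
A set $S\subseteq M^+\times M^-$ is \emph{$b$-monotone} if
\begin{equation}\label{mono}
b(x',y)+b(x,y')\le b(x,y)+b(x',y')\quad\text{whenever }(x,y),(x',y')\in S.
\end{equation}
\end{definition}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $N$ be a product of small coordinate balls about $x_0$ and $y_0$, and put $S=N\cap\spt\gamma$. Adding a large multiple of $|x|^2$ to $b$ affects neither \eqref{mono} nor $D^2_{xy}b$, so we may assume $D^2_{xx}b\ge I$ on $N$. Write $p=D_xb(x,y)$ and $p'=D_xb(x',y')$. For $(x,y),(x',y')\in S$, convexity gives
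\begin{align*}
b(x',y)-b(x,y)&\ge p\cdot(x'-x)+\tfrac12|x'-x|^2,\\
b(x,y')-b(x',y')&\ge p'\cdot(x-x')+\tfrac12|x'-x|^2.
\end{align*}
By \eqref{mono} the left sides sum to at most zero. Hence $|x'-x|^2\le(p'-p)\cdot(x'-x)$, and so
\begin{equation}\label{lip}
|x'-x|\le|p'-p|.
\end{equation}
Therefore $x=F(p)$ on $S$, where $F:\R^n\to\R^n$ has the $1$-Lipschitz components $F_i(q)=\inf_{(x',y')\in S}\,(x'_i+|q-p'|)$. Finally, $(x,y)\mapsto(x,p)$ has Jacobian $\det D^2_{xy}b\ne0$ at $(x_0,y_0)$. After shrinking $N$, then, $(x,p)$ are $C^1$ coordinates on $N$, and $\{x=F(p)\}$ is the required submanifold.
\end{proof}

\begin{remark}
Like the argument of \cite{mpw}, this applies to any $b$-monotone set. It also completes the proof of the theorem if (b) is read locally.
\end{remark}

To obtain a single submanifold we use the second standard fact, Kantorovich duality \cite[Chapter 1]{san}. With $X=\spt\mu^+$ and $Y=\spt\mu^-$, it provides continuous functions $u$ on $X$ and $v$ on $Y$ such that $u(x)+v(y)\ge b(x,y)$ on $X\times Y$, with equality on the support of every optimal plan. Define the continuous function
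\[
\phi(x)=\max_{y\in Y}\,[\,b(x,y)-v(y)\,],\qquad x\in M^+.
\]
If $(x,y)\in\spt\gamma$, then $\phi-b(\cdot,y)$ is minimized at $x$: it is at least $-v(y)$ everywhere, and $\phi(x)\le u(x)=b(x,y)-v(y)$.

\begin{proof}[Proof of Theorem \ref{main}(b)]
Let $L$ be the set of all $(x,y)\in M^+\times M^-$ for which $p=D_xb(x,y)$ satisfies
\begin{equation}\label{first}
\phi(z)\ge\phi(x)+p\cdot(z-x)-o(|z-x|)\quad\text{as }z\to x.
\end{equation}
This is the first order condition for $\phi-b(\cdot,y)$ to have a minimum at $x$. Thus $L$ contains $\spt\gamma$, does not depend on coordinates, and is unchanged when one smooth function of $x$ is added to both $b$ and $\phi$.

Fix $(x_0,y_0)\in L$ and a closed coordinate ball $B$ centred at $x_0$. Adding a multiple of $|x|^2$ to $b$ and $\phi$, we may assume $D^2_{xx}b\ge I$ on the compact set $B\times Y$. Then $\phi-\frac12|\cdot|^2$ is a maximum of convex functions, so it is convex on $B$. A plane which supports a convex function to first order supports it everywhere. Hence for $x\in B$ and $p\in\R^n$, condition \eqref{first}, with $z$ restricted to $B$, is equivalent to
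\begin{equation}\label{second}
\phi(z)\ge\phi(x)+p\cdot(z-x)+\tfrac12|z-x|^2\quad\text{for all }z\in B.
\end{equation}
For each $p\in\R^n$ some $x\in B$ satisfies these conditions, namely a minimizer of $\phi(z)-p\cdot z$ over $B$. If $(x,p)$ and $(x',p')$ both satisfy \eqref{second}, then taking $z=x'$ in one inequality and $z=x$ in the other and adding gives \eqref{lip}, as before. So \eqref{second} has exactly one solution $x=F(p)$ for each $p$, and $F$ is $1$-Lipschitz. Near $(x_0,y_0)$, non-degeneracy makes $(x,p)=(x,D_xb(x,y))$ a system of $C^1$ coordinates, and in these $L$ is precisely the graph $x=F(p)$.
\end{proof}

\begin{remark}
This proof does not use (a). For an arbitrary $C^2$ cost it shows that $L\cap\Omega$ is an $n$-dimensional Lipschitz submanifold, where $\Omega$ is the open set on which $c$ is non-degenerate, so by itself it proves the whole theorem. Moreover, $L$ contains the supports of all optimal plans at once. It is also closed, since over the interior of any coordinate ball $B$ it is given by the continuous equation $x=F(D_xb(x,y))$.
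\end{remark}

\section{Discussion and Examples}

The proof of (a) is the part which replaces the argument of \cite{mpw}. It dispenses with the normalization of $D^2_{xy}b$, the remainder and its double integral, the small parameter, the rotation and the absorption step. In exchange it calls once on the inverse function theorem. Duality is needed only for the global submanifold, which is not constructed in \cite{mpw}.

Observe that \eqref{lip} was obtained without differentiating the cost in $y$. In particular, the continuity of $D^2_{xy}c$, on which the perturbative estimate depends, plays no part in it. If we assume only that $c$ is continuous and that $(x,y)\mapsto(x,D_xc(x,y))$ is defined and bi-Lipschitz near $(x_0,y_0)$, then $b$ can still be made uniformly convex in $x$, and (a) holds with bi-Lipschitz coordinates in place of $C^1$ coordinates.

The first example shows how the construction reduces to Minty's.

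\begin{example}
Let $b(x,y)=x\cdot y$ on $\R^n\times\R^n$. Adding $\frac12|x|^2$ gives $p=x+y$, and \eqref{lip} says that the resolvent of a monotone relation is $1$-Lipschitz. Now take $n=1$, with $\mu^+$ uniform on $[-1,1]$ and $\mu^-=\frac12(\delta_{-1}+\delta_1)$. The optimal plan is supported on the two segments $[-1,0]\times\{-1\}$ and $[0,1]\times\{1\}$. We may choose $v=0$, so that $\phi(x)=|x|$. The curve $L$ prolongs these segments to half-lines and joins them by $\{0\}\times[-1,1]$.
\end{example}

In general, $L$ is the preimage of the subdifferential of $\phi$ under the map $(x,y)\mapsto(x,D_xb(x,y))\in T^*M^+$. This local diffeomorphism need not be injective, so $L$ may have many sheets.

\begin{example}
Identifying $\R^2$ with $\mathbf{C}$, the cost of \cite[Example 3.1]{mpw} can be written $c(x,y)=\frac12|e^x+e^y|^2$. Suppose the marginals admit a plan of zero cost, as they do there. We may choose $v=0$, and then $\phi=0$ on $\spt\mu^+$. Over the interior of $\spt\mu^+$, condition \eqref{first} reads $D_xc=0$, that is, $e^y=-e^x$. This part of $L$ consists of the parallel sheets $y=x+(2k+1)\pi i$, $k\in\mathbf{Z}$. Three of them carry the distinct optimal plans exhibited in \cite{mpw}.
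\end{example}

We close by checking that nothing is lost by the use of $C^1$ coordinates.

\begin{remark}\label{smooth}
Near any of its points, the set $\{x=F(p)\}$ is also a Lipschitz graph in coordinates which are affine in $(x,y)$. Translate so that $x=0$ and $p=0$ at the point in question, and let $w$ be the linearization of $p(x,y)$ there. By non-degeneracy $(x,w)$ are affine coordinates, and $p=w+R(x,w)$, where $R$ is $C^1$ and vanishes at the origin together with its derivative. Let $K\ge1$ be a Lipschitz constant for $F$, and choose $r>0$ so that $\|DR\|\le1/(2K)$ when $|x|,|w|\le r$. On this set $H(x,w)=F(w+R(x,w))$ satisfies $H(0,0)=0$ and
\[
|H(x,w)-H(x',w')|\le\tfrac12|x-x'|+2K|w-w'|.
\]
For $|w|<r/(4K)$, the map $H(\cdot,w)$ is thus a contraction of the ball $|x|\le r$ into itself. The equation $x=F(p)$, which reads $x=H(x,w)$, therefore has exactly one solution $x$ in that ball, and this solution is a $4K$-Lipschitz function of $w$.
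\end{remark}

\begin{thebibliography}{99}

\bibitem{aa} G. Alberti and L. Ambrosio. A geometrical approach to monotone functions in $\R^n$. \emph{Math. Z.} 230 (1999), 259--316.

\bibitem{arn} M.-C. Arnaud. Pseudographs and the Lax--Oleinik semi-group: a geometric and dynamical interpretation. \emph{Nonlinearity} 24 (2011), 71--78. arXiv:1003.2316.

\bibitem{bf} C. Brizzi and G. Friesecke. The dimension of optimal plans in multi-marginal optimal transport. arXiv:2611.29080.

\bibitem{cpt} G. Carlier, P. Pegon and L. Tamanini. Convergence rate of general entropic optimal transport costs. arXiv:2206.03347.

\bibitem{gm} W. Gangbo and R. J. McCann. The geometry of optimal transportation. \emph{Acta Math.} 177 (1996), 113--161.

\bibitem{gum} N. Guillen and R. J. McCann. Five lectures on optimal transportation: geometry, regularity and applications. arXiv:1011.2911.

\bibitem{gmont} C. E. Guti\'errez and A. Montanari. Fine properties of monotone maps arising in optimal transport for non-quadratic costs. arXiv:2208.00193.

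\bibitem{mtw} X.-N. Ma, N. S. Trudinger and X.-J. Wang. Regularity of potential functions of the optimal transportation problem. \emph{Arch. Ration. Mech. Anal.} 177 (2005), 151--183.

\bibitem{glimpse} R. J. McCann. A glimpse into the differential topology and geometry of optimal transport. arXiv:1207.1867.

\bibitem{mpw} R. J. McCann, B. Pass and M. Warren. Rectifiability of optimal transportation plans. \emph{Canad. J. Math.} 64 (2012), 924--934. References are to the version arXiv:1003.4556.

\bibitem{mcs} E. J. McShane. Extension of range of functions. \emph{Bull. Amer. Math. Soc.} 40 (1934), 837--842.

\bibitem{minty} G. J. Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Math. J.} 29 (1962), 341--346.

\bibitem{mor} J.-J. Moreau. Proximit\'e et dualit\'e dans un espace hilbertien. \emph{Bull. Soc. Math. France} 93 (1965), 273--299.

\bibitem{pass} B. Pass. On the local structure of optimal measures in the multi-marginal optimal transportation problem. \emph{Calc. Var. Partial Differential Equations} 43 (2012), 529--536.

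\bibitem{rock} R. T. Rockafellar. Maximal monotone relations and the second derivatives of nonsmooth functions. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 2 (1985), 167--184.

\bibitem{san} F. Santambrogio. \emph{Optimal Transport for Applied Mathematicians}. Birkh\"auser, 2015.

\end{thebibliography}

\end{document}
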